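# Finite Models for Group Knowledge of Hypothetical Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baltag and Smets state that their dynamic logic of group knowledge of hypothetical values is completely axiomatized, reducible to its static fragment, and decidable. This statement needs two corrections. A monotonicity axiom is missing, and with function symbols the validities are not even recursively enumerable. Once the axiom is added, we give a short proof of the entire theorem for all vocabularies without function symbols, and obtain the finite model property as well. The model is built in one step, with no unravelling and no transport of values along paths. For arbitrary vocabularies, the same proof gives soundness, the reduction, and completeness for formulas without common knowledge.

## 1 Introduction

An agent can know a fact, and she can also know a piece of data, such as a password. Logics for the second kind of knowledge begin with Plaza [14]. Wang and Fan [16] axiomatized its conditional form, and Baltag [3] combined it with equality. Baltag and Smets [5] joined this line of work to their study of data exchange [4]. Their logic $DLKV$ has distributed knowledge, conditional common distributed knowledge, semi-public events, and terms $x_A^\varphi$ for the value that group $A$ would assign to $x$ on the hypothesis $\varphi$. Their main result (Theorems 1 and 2 of [5]) asserts soundness, completeness and decidability for $DLKV$ and its static fragment $LKV$, and the co-expressivity of the two.

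Our aim is a simpler proof. However, *the result cannot be proved as printed, because it is false*. One problem is minor: the static system needs Group Monotonicity for values as well as for propositions (Proposition 2). The other, caused by function symbols, cannot be repaired by any effective list of axioms (Proposition 1). With the missing axiom added, we prove every entry of the following table. The positive entries hold for all vocabularies, and the negative ones for a specific finite vocabulary.

| Formulas | Sound and reducible | Complete | Decidable |
|---|---|---|---|
| without function symbols | yes | yes | yes, with finite models |
| without common knowledge | yes | yes | no |
| unrestricted | yes | no effective system is | no |

The proof in [5] defines types by thirteen conditions, forms quasi-models, and unravels them into an infinite tree. It then builds the values as a quotient, which has to be controlled along paths in the tree. The sequel [6] follows the same plan for a related language without common knowledge. Tree or path constructions also underlie H. Wang's treatment of values with a successor function [15], and the simplified proofs of Wáng and Ågotnes [17] for propositional distributed knowledge.

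We reverse the order and *choose the values first*, in a structure generic enough to realize every type wherever it is needed. A group's view of a state then consists of the facts and values that it provably knows. To make group relations into intersections, we *split each group's view into additive shares*, one for each member. Three short lemmas and an ordinary structural induction finish the proof.

These tools have precedents. Generic finite structures come from Fagin's extension axioms [7], and random structures were used for finite model properties by Gurevich and Shelah [10] and by Fiuk [8]. The infinite version is standard amalgamation [11]. The shares are those of additive secret sharing, and their use here is a variant of the copying constructions of Balbiani and van Ditmarsch [2] and Balbiani [1]. The argument for common knowledge is that of Kozen and Parikh [12]. From [5] we keep the comparison of types by their local formulas, the use of local terms as names for known values, and the strategy for eliminating events. Our counterexample is related in spirit to the undecidability of local dependence logic with equality [9].

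## 2 Syntax and Semantics

We recall the definitions of [5]. A *vocabulary* specifies agents, constants (including $0$, $1$ and the undefined value $\uparrow$), basic variables $v_a$ (each owned by an agent $a$), predicate symbols (including $=$), and function symbols. We count nullary function symbols as constants. A *group* $A$ is a finite non-empty set of agents, and a *supergroup* $\mathfrak A$ is a finite non-empty set of groups.

**Syntax.** Terms and formulas of $DLKV$ are given by

$$x ::= c \;\mid\; v \;\mid\; x|_\varphi x \;\mid\; F(\bar x) \;\mid\; x_A^\varphi \;\mid\; e(x),$$

$$\varphi ::= P\bar x \;\mid\; \neg\varphi \;\mid\; \varphi\wedge\varphi \;\mid\; K_A\varphi \;\mid\; C_{\mathfrak A}^\varphi\varphi \;\mid\; [e]\varphi .$$

We write $\langle K_A\rangle$ and $\langle e\rangle$ for the dual modalities, write $a$ for $\{a\}$, and abbreviate

$$K_A^\theta\varphi := K_A(\theta\to\varphi),\qquad K_A^\theta x := K_A^\theta(x=x_A^\theta),\qquad K_Ax := K_A^\top x .$$

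An *event* $e={!\Phi/\sigma}$ consists of a finite set $\Phi$ of formulas and a map $\sigma$ sending agents to groups and basic variables to terms. It must satisfy $a\in\sigma(a)$ and $K_a\sigma(v_a)\in\Phi$; the latter precondition may be omitted when $\sigma(v_a)=v_a$. For algorithmic purposes, events are finitely presented. Put

$$pre_e=\bigwedge\Phi,\qquad e(A)=\bigcup_{a\in A}\sigma(a),\qquad e[\mathfrak A]=\{e(A):A\in\mathfrak A\}.$$

The expressions without events are *static*, and form $LKV$. An expression is *function-free* if no function symbol occurs in it, and *$C$-free* if no operator $C$ does. Occurrences inside terms, superscripts and events count. Function-free formulas may contain constants, predicates, and the terms $x|_\varphi y$ and $x_A^\varphi$.

**Models.** Let $\mathbf D=(D,I)$ be a first-order structure, with $=$ read as identity. We also write $\uparrow$ for $I(\uparrow)$. A *model* over $\mathbf D$ has a set of states, equivalence relations $\sim_a$, and values $s(v)\in D$, such that $s\sim_a w$ implies $s(v_a)=w(v_a)$. Put ${\sim_A}=\bigcap_{a\in A}{\sim_a}$.

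Constants, functions and predicates are interpreted by $I$, and the connectives classically. The remaining clauses are these.

- $s(x|_\varphi y)$ is $s(x)$ if $s\models\varphi$, and $s(y)$ otherwise.
- $s(x_A^\varphi)$ is $d$ if the set of *possible values* $\{w(x): w\sim_A s,\ w\models\varphi\}$ is a singleton $\{d\}$, and $\uparrow$ otherwise.
- $s\models K_A\varphi$ iff $w\models\varphi$ for all $w\sim_A s$.
- $s\models C_{\mathfrak A}^\theta\varphi$ iff $s_n\models\varphi$ for every chain $s=s_0\sim_{A_1}\dots\sim_{A_n}s_n$ with $n\ge0$, all $A_i\in\mathfrak A$, and $s_1,\dots,s_n\models\theta$.
- If $s\models pre_e$, then $[e]\varphi$ and $e(x)$ are evaluated as $\varphi$ and $x$ at $s$ in the updated model. Otherwise $[e]\varphi$ is true and $e(x)$ has value $\uparrow$.

The *updated model* keeps the states satisfying $pre_e$, gives agent $a$ the relation $\sim_{\sigma(a)}$, and gives $v$ the old value of $\sigma(v)$. *Validity* is truth at all states of all models over all structures $\mathbf D$.

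## 3 An Example: The Counting Game

Ann and Ben each hold $k$ counters. Ann always considers it possible that Ben's counters are hers with any one of them increased. Ben always considers it possible that Ann's counters equal his. Common knowledge of this situation lets us quantify over $\mathbb N^k$.

We use the Davis–Putnam–Robinson–Matiyasevich theorem [13], in this section only. It provides polynomials $Q_1,Q_2$ with natural coefficients such that

$$H=\{n\in\mathbb N:\ Q_1(n,\bar m)=Q_2(n,\bar m)\text{ for some }\bar m\in\mathbb N^k\}$$

is recursively enumerable but not recursive. We may assume $k\ge2$.

**Modelling the game.** Agent $a$ owns $\bar u=(u_1,\dots,u_k)$ and agent $b$ owns $\bar v=(v_1,\dots,v_k)$. The function symbols are $suc$, $prd$, $+$ and $\cdot$. Let $\delta_n$ be the equation $Q_1(n,\bar u)=Q_2(n,\bar u)$, with each number $j$ written as $suc^j(0)$. Let $R$ be the conjunction of the following formulas, for all $i\le k$:

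- **(R1)** $prd(0)=0$, $\ prd(suc\,u_1)=u_1$, $\ suc\,u_1\ne0$, $\ u_1+0=u_1$, $\ u_1+suc\,u_2=suc(u_1+u_2)$, $\ u_1\cdot0=0$, $\ u_1\cdot suc\,u_2=u_1\cdot u_2+u_1$;
- **(R2)** $\langle K_a\rangle\big(\bar v=(u_1,\dots,suc\,u_i,\dots,u_k)\big)$ and $\langle K_b\rangle(\bar u=\bar v)$;
- **(R3)** $v_i=u_i\vee(v_i=suc\,u_i\wedge u_i=prd\,v_i)$.

Write $C$ for $C^\top_{\{\{a\},\{b\}\}}$. For a third agent $o$, obtain $R'$ from $R$ by replacing $K_a,K_b$ with $K_{\{a,o\}},K_{\{b,o\}}$.

**Proposition 1.**

1. *$(\bar u=\bar0\wedge CR)\to C\neg\delta_n$ is valid iff $n\notin H$.*
2. *$(\bar u=\bar0\wedge K_oR')\to\langle K_o\rangle\delta_n$ is valid iff $n\in H$.*

*So, over this vocabulary, the validities of $LKV$ are not recursively enumerable, and its $C$-free validities are undecidable.*

*Proof.* Suppose $s\models\bar u=\bar0\wedge CR$. Call the values $suc^j(0)$ *numerals*, and consider the states reachable from $s$ by $a$-steps and $b$-steps.

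By (R2), an $a$-step followed by a $b$-step can apply $suc$ to any one coordinate of $\bar u$, leaving the others fixed. So *$\bar u$ takes every tuple of numerals as its value at some reachable state*. Hence (R1) holds of all numerals. They therefore form a copy of $(\mathbb N,+,\cdot)$, closed under $suc$ and $prd$.

By (R3), at a reachable state $u_i$ is a numeral iff $v_i$ is. Every step preserves one of these two values. So *$\bar u$ is a tuple of numerals at every reachable state*. It follows that $s\models C\neg\delta_n$ iff $n\notin H$.

For item 1, it remains to satisfy the antecedent. Take $D=\mathbb N\cup\{\uparrow\}$, with the usual operations on $\mathbb N$ extended arbitrarily. The states are the pairs $(\bar m,\bar m')\in\mathbb N^k\times\mathbb N^k$ with all $m_i'-m_i\in\{0,1\}$. Agent $a$ sees exactly $\bar u=\bar m$, agent $b$ sees exactly $\bar v=\bar m'$, and $o$ sees nothing. Then $R$ and $R'$ hold everywhere, so both antecedents hold at $(\bar0,\bar0)$.

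If $n\notin H$, this model refutes the formula of item 2. If $n\in H$, run the (R2) argument inside the $o$-class of any state satisfying the antecedent. It produces a state satisfying $\delta_n$. ∎

The step of [5] that fails is its Interpretation Lemma. A value can cross an edge of the tree under a name $y$ for which $F(y)$ lies outside the finite closure. Its $F$-image then need not cross with it.

## 4 Axiomatizations and Main Results

The system $\mathbf{DLKV}$ of [5] consists of the following seven groups. The system $\mathbf{LKV}$ consists of (I)–(V), for static expressions.

**(I)** Classical propositional logic.

**(II)** Equality and cases:

- $x=x$
- $\bar x=\bar y\to(P\bar x\bar z\leftrightarrow P\bar y\bar z)$
- $\bar x=\bar y\to F(\bar x)=F(\bar y)$
- $(\varphi\to x|_\varphi y=x)\wedge(\neg\varphi\to x|_\varphi y=y)$

**(III)** The S5 axioms and rules for each $K_A$, and Group Monotonicity: $K_A\varphi\to K_B\varphi$ for $A\subseteq B$.

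**(IV)** Necessitation and Distribution for each $C^\theta_{\mathfrak A}$, and:

- Fixed Point: $C^\theta_{\mathfrak A}\varphi\to\big(\varphi\wedge\bigwedge_{A\in\mathfrak A}K_A^\theta C^\theta_{\mathfrak A}\varphi\big)$
- Induction: $C^\theta_{\mathfrak A}\big(\varphi\to\bigwedge_{A\in\mathfrak A}K_A^\theta\varphi\big)\to(\varphi\to C^\theta_{\mathfrak A}\varphi)$

**(V)** Knowledge of values:

- Non-vacuity: $x_A^\varphi\ne{\uparrow}\to(K_A^\varphi x\wedge\langle K_A\rangle\varphi)$
- Known Terms: $K_ac$, $\ K_av_a$, $\ K_Ax_A^\varphi$
- Known Predicates: $\bigwedge_iK_Ax_i\to(P\bar x\to K_AP\bar x)$
- Known Functions: $\bigwedge_iK_A^\varphi x_i\to K_A^\varphi F(\bar x)$
- Known Equality: $K_A^\theta(x=y)\to(K_A^\theta x\to K_A^\theta y)$
- Anti-Monotonicity: $K_A(\varphi\to\theta)\to(K_A^\theta x\to K_A^\varphi x)$

**(VI)** Necessitation and Distribution for each $[e]$, and:

- $[e]Px_1\dots x_n\leftrightarrow(pre_e\to Pe(x_1)\dots e(x_n))$
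- $[e]\neg\varphi\leftrightarrow(pre_e\to\neg[e]\varphi)$
- $[e]K_A\varphi\leftrightarrow(pre_e\to K_{e(A)}[e]\varphi)$
- $[e]C^\theta_{\mathfrak A}\varphi\leftrightarrow\big(pre_e\to C^{\langle e\rangle\theta}_{e[\mathfrak A]}[e]\varphi\big)$

**(VII)** The axiom $e(x)\ne{\uparrow}\to pre_e$, and the following equations, each under the antecedent $pre_e$:

- $e(c)=c$ and $e(v)=\sigma(v)$
- $e(x|_\varphi y)=e(x)|_{\langle e\rangle\varphi}e(y)$
- $e(F(x_1,\dots,x_n))=F(e(x_1),\dots,e(x_n))$
- $e(x_A^\varphi)=e(x)_{e(A)}^{\langle e\rangle\varphi}$

**Proposition 2.** *For $a\ne b$, the valid formula $K_{\{a,b\}}v_a$ is not provable in $\mathbf{LKV}$.*

*Proof.* Take a one-state model in which $v_a\neq{\uparrow}$ and all functions are constantly $\uparrow$. Alter the semantics so that $x_A^\varphi$ denotes $\uparrow$ whenever $|A|\ge2$. Then $K_A^\varphi x$ is true when $|A|=1$, and means $\varphi\to x={\uparrow}$ otherwise. All axioms in (I)–(V) are true under this reading, and the rules preserve truth. But $K_{\{a,b\}}v_a$ is false. ∎

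**The missing axiom.** Let $\mathbf{LKV}^+$ and $\mathbf{DLKV}^+$ be the two systems extended by

$$\text{(Value Monotonicity)}\qquad K_Ax\to K_Bx\quad\text{for }A\subseteq B.$$

This principle is tacitly present in [5]. The Term Introspection principle listed there as derivable includes $K_Bx_A^\top$, which yields it by Group Monotonicity and Known Equality.

**Theorem 1.** *The system $\mathbf{LKV}^+$ is sound, and proves every valid static formula that is function-free or $C$-free. Every satisfiable function-free static formula has a model whose state set and value domain are finite, of computably bounded size. Validity of function-free static formulas is decidable.*

**Theorem 2.** *The system $\mathbf{DLKV}^+$ is sound, and over every vocabulary $DLKV$ is provably co-expressive with $LKV$. The completeness, finite model and decidability assertions of Theorem 1 also hold for $DLKV$ and $\mathbf{DLKV}^+$.*

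**Soundness.** Groups (I)–(IV) are standard. The term $x_A^\varphi$ is constant on $A$-classes, and $K_A^\varphi x$ holds iff there is at most one possible value. This gives (V) and Value Monotonicity.

An updated model is again a model, because $a\in\sigma(a)$ and the surviving states satisfy $K_a\sigma(v_a)$. Its relation for $A$ is the restriction of $\sim_{e(A)}$, and its $\varphi$-states are the old $\langle e\rangle\varphi$-states. Each reduction axiom in (VI) and (VII) thus restates a semantic clause.

**Locality.** Call a term $x$ *$A$-local* if $\vdash K_Ax$, and a formula $\varphi$ *$A$-local* if $\vdash\varphi\to K_A\varphi$.

**Proposition 3.** *The following hold in both extended systems.*

1. *An $A$-local expression is $B$-local for every $B\supseteq A$.*
2. *The $A$-local terms include the constants, the $v_a$ with $a\in A$, and all $x_A^\varphi$. They are closed under function symbols.*
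3. *The $A$-local formulas include all $K_A\varphi$ and all atoms with $A$-local arguments. They are closed under Boolean connectives.*
4. *If $y$ is $A$-local, then $\vdash K_A^\varphi(x=y)\to K_A^\varphi(x=x_A^\varphi)$.*
5. *If $\vdash\eta\to\varphi$, and $\vdash\eta\to K_A^\theta\eta$ for all $A\in\mathfrak A$, then $\vdash\eta\to C^\theta_{\mathfrak A}\varphi$.*

*Proof.* Item 1 is Group and Value Monotonicity. Item 2 follows from item 1, Known Terms and Known Functions. Item 3 follows from Known Predicates and S5. For negation, if $\varphi$ is $A$-local, then $\neg\varphi$ implies in turn $\neg K_A\varphi$, $K_A\neg K_A\varphi$ and $K_A\neg\varphi$.

For item 4, Anti-Monotonicity gives $K_A^\varphi y$. Known Equality then turns $K_A^\varphi(y=x)$ into $K_A^\varphi x$, which is the required conclusion. For item 5, Necessitation and Induction give $\eta\to C^\theta_{\mathfrak A}\eta$, and $C^\theta_{\mathfrak A}$ is monotone. ∎

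## 5 Completeness and Decidability for the Static Logic

Theorem 1 rests on the following statement.

**Proposition 4.** *Let $\varphi_0$ be an $\mathbf{LKV}^+$-consistent formula that is function-free or $C$-free. Then $\varphi_0$ is satisfiable. If it is function-free, the numbers of states and of values can be bounded by a computable function of $\varphi_0$.*

***Proof of Theorem 1.*** If $\varphi$ is unprovable, apply Proposition 4 to $\neg\varphi$; this gives completeness. A satisfiable function-free formula is consistent by soundness, so it has a model within the bound. To decide satisfiability, inspect the finitely many models within that bound for the symbols of the formula. ∎

We now prove Proposition 4. Shrink the vocabulary to the symbols of $\varphi_0$, the owners of its variables, and $0,1,\uparrow,=$. This preserves consistency. A model for the smaller vocabulary expands to the original one: give the other variables the value $\uparrow$, and interpret the other agents and symbols arbitrarily.

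**Closure.** If $\varphi_0$ is function-free (the *finite case*), let $T$ consist of the constants and the terms occurring in $\varphi_0$. Let $\Sigma$ consist of:

- the formulas occurring in $\varphi_0$;
- all atoms with arguments in $T$;
- the formulas $K_A^\theta C^\theta_{\mathfrak A}\varphi$, where $C^\theta_{\mathfrak A}\varphi$ occurs in $\varphi_0$ and $A\in\mathfrak A$.

Otherwise (the *infinite case*), let $T$ and $\Sigma$ be the countable sets of all static terms and all static formulas. In both cases, $T_A$ is the set of $A$-local terms in $T$.

**Types.** A *type* is a consistent set $\Delta$ formed by choosing one of $\psi,\neg\psi$ for each $\psi\in\Sigma$. Write $\Delta\vdash\psi$ if some finite conjunction from $\Delta$ provably implies $\psi$; here $\psi$ need not be in $\Sigma$. By Lindenbaum's Lemma, every consistent set is consistent with some type. Fix a type $\Delta_0\vdash\varphi_0$. Write $\Delta\equiv_A\Delta'$ if the two types prove the same $A$-local members of $\Sigma$.

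**Points.** A *point* over a structure $\mathbf D$ is a pair $(\Delta,g)$ of a type and a map $g:T\to D$ such that, for all symbols and all tuples $\bar x$ from $T$,

$$g(c)=I(c),\qquad g(F(\bar x))=I(F)(g\bar x),\qquad g\bar x\in I(P)\iff\Delta\vdash P\bar x .$$

In particular, $g(x)=g(y)$ iff $\Delta\vdash x=y$. Two points have the *same $A$-view*, written $(\Delta,g)\approx_A(\Delta',g')$, if $\Delta\equiv_A\Delta'$ and $g,g'$ agree on $T_A$. By Proposition 3.1, points with the same $A$-view have the same $B$-view for every group $B\subseteq A$.

**Lemma 1** ("Value Lemma"). *There is a structure $\mathbf D$ with the following properties.*

1. *Some point has type $\Delta_0$.*
2. *If $(\Delta,g)$ is a point and $\Delta'\equiv_A\Delta$, then there is a point $(\Delta',g')\approx_A(\Delta,g)$. Moreover, $g'$ can be chosen to omit any one prescribed value $d\notin g[T_A]$.*

*In the finite case, $|D|$ is finite and computable from $\varphi_0$.*

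*Proof.* By (II), identifying the terms that $\Delta$ proves equal makes $T$ into a structure $\mathbf D_\Delta$. The points of type $\Delta$ are just the embeddings $\mathbf D_\Delta\to\mathbf D$. In item 2, the terms in $T_A$ name a substructure on which $\Delta$ and $\Delta'$ agree, by Propositions 3.2 and 3.3. So $g$ embeds this substructure of $\mathbf D_{\Delta'}$ into $\mathbf D$, and we must extend that embedding.

*Finite case.* Let $n=|T|$. Interpret any nullary predicates as in $\Delta_0$. We want the other predicates to have this *extension property*: if $X\subseteq D$ and $|X|\le n$, then every assignment of truth values to the non-equality atoms over $X\cup\{*\}$ that contain $*$ is realized by some element outside $X$.

Let $m$ be the number of such atoms when $|X|=n$. On a set of $N>n$ elements, decide each non-equality fact of positive arity by a fair coin. For a fixed $X$ and assignment, the candidates outside $X$ succeed independently, each with probability at least $2^{-m}$. So the property fails with probability at most

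$$(N+1)^n\,2^m\,(1-2^{-m})^{N-n}.$$

This tends to $0$. Take the least $N>n$ for which it is below $1$, and a structure of that size with the property.

Embed $\mathbf D_{\Delta_0}$ one element at a time, and interpret the constants by their images. This gives item 1. For item 2, extend the given embedding in the same way, with $X$ consisting of $d$ and the fewer than $n$ values used so far.

*Infinite case.* Build a chain $(\mathbf D_\alpha)_{\alpha\le\omega_1}$, starting from $\mathbf D_{\Delta_0}$ and taking unions at limits. At a successor step, consider every point $(\Delta,g)$ over $\mathbf D_\alpha$, every $A$, and every $\Delta'\equiv_A\Delta$. For each, attach a copy of $\mathbf D_{\Delta'}$ along $g[T_A]$, with all its other elements fresh. The pieces overlap only inside $\mathbf D_\alpha$, where they agree. On the remaining tuples, make predicates false and let functions return $\uparrow$.

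Let $\mathbf D=\mathbf D_{\omega_1}$. Item 1 is clear. In item 2, the countable set $g[T]\cup\{d\}$ lies in some $\mathbf D_\alpha$ with $\alpha<\omega_1$, and the next step supplies $g'$. ∎

**From points to states.** Let $W$ be the set of all points over this $\mathbf D$. Choose an abelian group $G$ with at least $|W|$ elements, taking $G=\mathbb Z_{|W|}$ in the finite case. For each group $B$ of agents, encode the $B$-views by a map $k_B:W\to G$, so that $k_B(p)=k_B(q)$ iff $p\approx_Bq$.

A *state over $p\in W$* is a pair $(p,r)$, where $r$ assigns a *share* $r_{B,a}\in G$ to each group $B$ and each $a\in B$, subject to

$$\sum_{a\in B}r_{B,a}=k_B(p)\qquad\text{for every group }B.$$

There is a state over every point. Each agent sees only her own shares:

$$(p,r)\sim_a(q,r')\iff r_{B,a}=r'_{B,a}\text{ for all }B\ni a.$$

These are equivalence relations, and $\sim_A$ is their intersection over $a\in A$.

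**Lemma 2** ("Sharing Lemma"). *Let $s$ be a state over $p$. There is a state $w\sim_As$ over $q$ iff $q\approx_Ap$.*

*Proof.* The members of $A$ hold all shares of $k_A$, so $w\sim_As$ implies $k_A(q)=k_A(p)$.

Conversely, let $q\approx_Ap$, and modify the shares of $s$. If $B\subseteq A$, then $k_B(q)=k_B(p)$, and we leave the shares for $B$ alone. Otherwise, pick $b\in B\setminus A$ and add $k_B(q)-k_B(p)$ to $r_{B,b}$. This gives a state over $q$, and no member of $A$ has had a share changed. ∎

**The model.** Write $(\Delta_s,g_s)$ for the point of a state $s$, and $s\vdash\psi$ for $\Delta_s\vdash\psi$. Put $s(v)=g_s(v)$. Since $v_a$ is $\{a\}$-local, Lemma 2 shows that this defines a model.

**Lemma 3** ("Knowledge Lemma"). *Let $\psi$ be any static formula. If $w\vdash\psi$ for all $w\sim_As$, then $s\vdash K_A\psi$.*

*Proof.* Let $\Gamma$ be the set of $A$-local members of $\Delta_s$. By Proposition 3.3, $\Gamma$ decides every $A$-local member of $\Sigma$.

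Suppose $\Gamma\cup\{\neg\psi\}$ is consistent. Then it is consistent with some type $\Delta'$, and necessarily $\Delta'\equiv_A\Delta_s$. Lemmas 1 and 2 give a state $w\sim_As$ of type $\Delta'$. But then $w\nvdash\psi$, a contradiction.

So $\vdash\gamma\to\psi$ for some finite conjunction $\gamma$ from $\Gamma$. Since $\gamma$ is $A$-local, $\vdash\gamma\to K_A\psi$. ∎

**Lemma 4** ("Truth Lemma"). *For all terms $x$ and formulas $\varphi$ occurring in $\varphi_0$, and all states $s$,*

$$s(x)=g_s(x)\qquad\text{and}\qquad s\models\varphi\iff s\vdash\varphi .$$

*Proof.* We use simultaneous structural induction. Constants, variables, functional terms, atoms and connectives are handled by the definitions of types and points. Terms $x|_\varphi y$ are handled by the last axiom of (II). Three cases remain.

(i) *The formula $K_A\varphi$.* It is an $A$-local member of $\Sigma$. So if $s\vdash K_A\varphi$, then every $w\sim_As$ proves it, and hence proves and satisfies $\varphi$. The converse is Lemma 3.

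(ii) *The formula $\gamma=C^\theta_{\mathfrak A}\varphi$.* This arises only in the finite case. Suppose $s\vdash\gamma$ and $A\in\mathfrak A$. By Fixed Point, $s$ proves $\varphi$ and $K_A^\theta\gamma$, and the latter is an $A$-local member of $\Sigma$. So every $\theta$-state $w\sim_As$ proves $\gamma$ as well. Repeating this along chains gives $s\models\gamma$.

For the converse, let $\eta$ be the disjunction of the finitely many formulas $\bigwedge\Delta_w$ with $w\models\gamma$. Take any $w\models\gamma$ and $A\in\mathfrak A$. Then $w\models\varphi$, so $w\vdash\varphi$. Each $u\sim_Aw$ either falsifies $\theta$ or satisfies $\gamma$, so $u\vdash\theta\to\eta$. By Lemma 3, $w\vdash K_A^\theta\eta$.

Thus $\vdash\eta\to\varphi$, and $\vdash\eta\to K_A^\theta\eta$ for all $A\in\mathfrak A$. Proposition 3.5 gives $\vdash\eta\to\gamma$. Hence every state satisfying $\gamma$ proves it.

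(iii) *The term $t=x_A^\varphi$.* By the induction hypothesis, the set of possible values at $s$ is

$$X=\{g_w(x): w\sim_As,\ w\vdash\varphi\}.$$

It suffices to show, for each $d\ne{\uparrow}$, that $g_s(t)=d$ iff $X=\{d\}$. Since $t\in T_A$, we have $g_w(t)=g_s(t)$ for all $w\sim_As$.

Suppose $g_s(t)=d$. Every $w\sim_As$ proves $t\ne{\uparrow}$, and hence proves $\varphi\to x=t$ by Non-vacuity. So $X\subseteq\{d\}$. If $X$ were empty, Lemma 3 would give $s\vdash K_A\neg\varphi$, contradicting Non-vacuity.

Suppose $X=\{d\}$, and pick $w\sim_As$ with $w\vdash\varphi$. We claim that $d=g_w(y)$ for some $y\in T_A$. Otherwise, Lemmas 1 and 2 give a state $u\sim_Aw$ of the same type as $w$ such that $g_u$ omits $d$. Then $g_u(x)$ is a second element of $X$.

Now every $u\sim_Aw$ has $g_u(y)=d$, and therefore proves $\varphi\to x=y$. By Lemma 3, $w\vdash K_A^\varphi(x=y)$. By Proposition 3.4, $w\vdash K_A^\varphi(x=t)$, and so $w\vdash x=t$. Thus $g_s(t)=g_w(t)=g_w(x)=d$. ∎

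***Proof of Proposition 4.*** By Lemmas 1 and 4, $\varphi_0$ holds at a state of type $\Delta_0$. In the finite case there are $N$ values, and $|W|\le2^{|\Sigma|}N^{|T|}$. With $j$ agents, there are at most $|W|^{1+j2^j}$ states. ∎

## 6 Completeness and Decidability for the Dynamic Logic

Here $\vdash$ refers to $\mathbf{DLKV}^+$. Call two formulas *equivalent* if their biconditional is provable, and two terms *equivalent* if their equality is provable.

**Lemma 5** ("Replacement Lemma"). *Every term or formula constructor preserves equivalence, including $[e]$ and $e(\cdot)$ for a fixed event $e$.*

*Proof.* For the connectives, $K_A$ and $[e]$, this is normal modal reasoning. For atoms, functions and cases, use (II). For $C$, apply Proposition 3.5 with $\eta=C^\theta_{\mathfrak A}\varphi$ to get $\vdash C^\theta_{\mathfrak A}\varphi\to C^{\theta'}_{\mathfrak A}\varphi'$, and argue symmetrically.

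If $\vdash x=x'$, then Necessitation and the atomic axiom of (VI) give $\vdash pre_e\to e(x)=e(x')$. Under $\neg pre_e$, both terms equal $\uparrow$ by (VII).

Finally, let $t=x_A^\varphi$ and $t'=(x')_A^{\varphi'}$ have equivalent components, and reason inside the system. If $t\ne{\uparrow}$, Non-vacuity yields $\langle K_A\rangle\varphi'$ and $K_A^{\varphi'}(x'=t)$. Proposition 3.4 then yields $K_A^{\varphi'}(x'=t')$. Hence $\langle K_A\rangle(t=t')$, and so $t=t'$, because $t\ne t'$ is $A$-local. The case $t'\ne{\uparrow}$ is symmetric, and otherwise both terms equal $\uparrow$. ∎

**Lemma 6** ("Reduction Lemma"). *Every term or formula can be effectively transformed into an equivalent static one. The transformation preserves being function-free and being $C$-free.*

*Proof.* We use induction on expressions, counting the members of $\Phi$ and the terms $\sigma(v)$ as parts of an event. By Lemma 5, we need only treat $[e]\varphi$ and $e(x)$ for static $\varphi$ and $x$. By the induction hypothesis, we have static equivalents $\rho$ of $pre_e$ and $y_v$ of $\sigma(v)$.

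Define a translation $\alpha\mapsto\alpha^e$ of static expressions. It fixes constants and commutes with predicates, functions, connectives and cases. The other clauses are

$$v^e=y_v,\qquad (x_A^\varphi)^e=(x^e|_\rho{\uparrow})_{e(A)}^{\rho\wedge\varphi^e},$$

$$(K_A\varphi)^e=K_{e(A)}(\rho\to\varphi^e),\qquad (C^\theta_{\mathfrak A}\varphi)^e=C_{e[\mathfrak A]}^{\rho\wedge\theta^e}(\rho\to\varphi^e).$$

A second induction, on static expressions, shows that

$$\vdash[e]\varphi\leftrightarrow(\rho\to\varphi^e)\qquad\text{and}\qquad\vdash e(x)=x^e|_\rho{\uparrow}.$$

Indeed, by the negation axiom of (VI), the first claim also gives $\vdash\langle e\rangle\varphi\leftrightarrow(\rho\wedge\varphi^e)$. For conjunctions, use the normality of $[e]$. For any other formula, apply its axiom in (VI), and substitute the induction hypotheses by Lemma 5. For a term, both sides equal $\uparrow$ under $\neg\rho$; under $\rho$, apply its axiom in (VII) and substitute in the same way. For atoms, functions and cases, (II) then removes the guards $|_\rho{\uparrow}$ from the arguments, under the assumption $\rho$.

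No step introduces a function symbol or an operator $C$ unless the input contains one. ∎

***Proof of Theorem 2.*** Soundness was shown in Section 4, and co-expressivity is Lemma 6. Let $\varphi$ be function-free or $C$-free, and let $\varphi'$ be its static equivalent. By soundness, the two hold at the same states of every model. If $\varphi$ is valid, Theorem 1 gives $\vdash\varphi'$, and hence $\vdash\varphi$. Since $\varphi'$ is computable from $\varphi$, the model bound and decidability for function-free formulas transfer as well. ∎

## 7 Conclusions

With Value Monotonicity added, the theorem of Baltag and Smets holds in full for vocabularies without function symbols, and finite models suffice. The proof rests on two facts. Over a generic domain, a value that a group can determine must be named by one of its local terms. Additive shares give each group exactly its intended view.

With function symbols, the reduction and $C$-free completeness survive, while decidability and unrestricted completeness fail. The counterexample needs only equality, functions and local variables besides the epistemic operators. It would be useful to know which restrictions on function symbols, or which fixed interpretations of them, restore decidability in the presence of group knowledge.
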